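\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{JSJ decompositions of free groups and of graphs of free groups in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the JSJ decomposition of a free group relative to a finite set of words in time polynomial in the rank and in the length of the words. The best earlier bound was doubly exponential. As applications, we obtain polynomial-time algorithms for the Grushko and JSJ decompositions of all graphs of free groups with cyclic edge groups, for rigidity of line patterns, and for virtual geometricity.
\end{abstract}

\section{Introduction}

A \emph{splitting} of a group is an action on a tree with no inversions and no global fixed point. It is described by its quotient graph of groups. A splitting is \emph{free} if the edge stabilizers are trivial, and \emph{cyclic} if they are infinite cyclic. An element or a subgroup is \emph{elliptic} if it fixes a vertex, and an element that is not elliptic is \emph{hyperbolic}. A group may have infinitely many cyclic splittings. A \emph{JSJ decomposition} is a single graph of groups from which all of them can be read~\cite{RS97,Bow98}. It is the main tool in the solution of the isomorphism problem for hyperbolic groups~\cite{DG11}. This paper is about the time needed to find it.

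We show that polynomial time suffices in two settings. The first is a free group $F$ with finitely many words or finitely generated subgroups. Here one considers the splittings \emph{relative} to them, that is, those in which they are elliptic. The second is the fundamental group of a finite graph of free groups with cyclic edge groups. Ranks are part of the input in both.

Some more terminology is needed to describe the results. A \emph{multiword} is a finite set of nontrivial cyclically reduced words, such that none is a proper power and none is conjugate to another or to the inverse of another. Taking roots and dropping repetitions turns any finite set of nontrivial words into a multiword with the same relative splittings. The axes of the conjugates of its words form a \emph{line pattern} in the Cayley tree. Identifying the two ends of each line turns the boundary of the tree into the \emph{decomposition space}.

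Otal~\cite{Ota92} introduced the decomposition space. Cashen and Macura~\cite{CMac11} gave an algorithm that detects its cut pairs. It follows partitions of the lines through an edge, and there are exponentially many such partitions. Cashen~\cite{Cas16} proved that the cut points and the uncrossed cut pairs determine the relative JSJ decomposition. Cashen and Manning~\cite{CMan15} implemented the resulting algorithm, without a time bound, in order to recognize the virtually geometric words of Gordon and Wilton~\cite{GW10}.

There are JSJ algorithms for much larger classes of groups~\cite{KM05,DG11,Bar18}, also without time bounds. Suraj Krishna~\cite{Kri20} obtained a doubly exponential bound, both for the relative decomposition of a free group and for one-ended hyperbolic graphs of free groups with cyclic edge groups. We know of no better bound for either problem. A quadratic bound is known in the different setting of two-generator one-relator groups~\cite{GKL}.

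Our method comes from the isomorphism test for circular-ones matrices of Curtis, Lin, McConnell, Nussbaum, Soulignac, Spinrad and Szwarcfiter~\cite{Cur13}. They handle an exponentially large family of sets through the small tree that represents it, which exists because the family is \emph{bipartitive}. We find a bipartitive family on the lines through each edge of the Cayley tree. It records all the ways in which one point beyond the edge can separate these lines.

Section~\ref{sect:prelim} reviews bipartitive families, PC trees and Cashen's structure theorem. In Section~\ref{sect:families}, we define the families and compute them by an iteration that stops after polynomially many rounds.

In Section~\ref{sect:pairs}, we find the uncrossed cut pairs as cycles in a directed graph of linear size and out-degree at most one. This also shows that, for a multiword of total length $n$, the words that define these pairs have total length at most $4n$. In Section~\ref{sect:jsj}, we assemble the relative JSJ decomposition from them.

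In Section~\ref{sect:graphs}, we compute the Grushko and JSJ decompositions of a graph of free groups with cyclic edge groups. Hyperbolicity is not assumed. In Section~\ref{sect:geometric}, we repeat the iteration with PC trees and obtain a polynomial-time test for virtual geometricity.

\section{Preliminaries}\label{sect:prelim}

Throughout, $F$ is a free group of rank $r$ with a given basis, and $n$ is the total length of a given multiword.

\subsection{Bipartitive families and PC trees}

Let $V$ be a set of size $m\ge 2$. A subset is \emph{nontrivial} if it is neither empty nor $V$. Subsets $P$ and $Q$ \emph{strongly overlap} if they divide $V$ into four nonempty parts. A family of nontrivial subsets is \emph{bipartitive} if it contains the singletons, is closed under complements, and contains the union, intersection and symmetric difference of any two members that strongly overlap.

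Such a family is represented by a tree with leaf set $V$~\cite{CE80}. Its members are the sets cut off by one edge, together with the nontrivial unions of branches at certain \emph{degenerate} nodes. A member is \emph{strong} if it strongly overlaps no member. The strong members are cut off by edges, so there are at most $4m-6$ of them.

\begin{lemma}\label{lem:quartet}
Let $\cF$ be bipartitive, let $P$ be nontrivial, and let $a\in P$. Then $P\in\cF$ if and only if, for all $b\in P$ and $c,c'\notin P$, some member contains $a,b$ and avoids $c,c'$. A strictly decreasing chain of bipartitive families on $V$ has at most $m^3$ steps.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, fix $c$ and let $X_{bc'}$ be the given members. Two members that contain $a$ and avoid $c$ are nested or strongly overlap, so their union and intersection are members. Hence $P=\bigcup_b\bigcap_{c'}X_{bc'}$ is a member.

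Now fix $a\in V$. Since $\cF$ is closed under complements, it is determined by the triples $(b,c,c')$ for which such a member exists. Each step of a chain loses a triple.
\end{proof}

A \emph{PC tree} on $V$ is a tree with leaf set $V$ in which the edges at a P node may be arranged in any cyclic order, while the order at a C node is fixed up to reversal. It represents the resulting cyclic orders of $V$. We use the following facts~\cite{HM03,Cur13}. The sets of orders so represented are exactly the nonempty sets defined by requiring certain subsets to be consecutive. Any two orders of a PC tree are joined by a sequence of its orders, each obtained from the last by reversing an interval.

\subsection{Lines and Whitehead graphs}

Let $T$ be the Cayley tree of $F$ and $\partial T$ its space of ends. An \emph{axis} is the geodesic preserved by a nontrivial element. Its stabilizer is cyclic, and a cyclically reduced conjugate of a generator is its \emph{period}. Distinct axes have no common end. A \emph{line} is the axis of a conjugate of a word of the multiword.

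For a directed edge $e$, let $\bar e$ be its reverse, $H(e)$ the set of ends of the rays that begin with $e$, and $\Lambda(e)$ the set of lines through $e$. These lines correspond to the occurrences in the multiword of the letter of $e$ and of its inverse. Up to translation there are $2r$ directed edges, and their numbers $|\Lambda(e)|$ add up to $2n$.

A \emph{branch} of a subtree $S$ is a directed edge from a vertex of $S$ to a vertex outside $S$. For finite $S$, the \emph{Whitehead graph} $\Wh(S)$ has the branches as vertices. It has one edge for each line that meets $S$, joining the two branches that the line uses. All vertices $v$ have the same graph $\Wh(v)$ up to translation, and we call it $\Wh$.

We begin with Whitehead's reduction~\cite{Whi36,Sta99}. Suppose that a component of $\Wh$ with at least one edge has a cut vertex, or contains a letter but not its inverse. Then a Whitehead automorphism, which can be read from the graph, shortens the multiword. After at most $n$ such steps, the components divide the basis into parts, and each word lies in one part. This gives in polynomial time a free product decomposition of $F$ in which every factor is cyclic or has a 2-connected Whitehead graph. Until Section~\ref{sect:time}, we assume that $r\ge2$ and that $\Wh$ is 2-connected. In particular, $r\le n$ and $|\Lambda(e)|\ge2$.

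The next lemma uses Manning's splicing operation~\cite{Man10}; see also~\cite{CMac11}.

\begin{lemma}\label{lem:connected}
Every graph $\Wh(S)$ is 2-connected. A locally constant function on $H(e)$ is constant if it takes equal values at the ends of each line that has both ends in $H(e)$.
\end{lemma}
\begin{proof}
Enlarge $S$ by a branch $e$ with head $v$. The new graph is a \emph{splice}: it is made from $\Wh(S)-e$ and $\Wh(v)-\bar e$ by joining their loose edges in pairs. By induction both halves are connected. If a vertex is deleted from one half, each remaining component of that half has a loose edge, and so is attached to the other half. This proves the first statement.

By compactness, the function is constant on $H(f)$ for every branch $f\ne\bar e$ of some finite subtree $S$ that has $\bar e$ as a branch. Since $\Wh(S)-\bar e$ is connected, these constants agree.
\end{proof}

\subsection{The decomposition space}\label{sect:space}

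Let $q\colon\partial T\to D$ be the map onto the decomposition space. For a finite set $Z$ of ends, a \emph{coloring with poles $Z$} is a locally constant map $\partial T\setminus Z\to\mathbb Z/2$ that takes equal values at the ends of every line with no end in $Z$. A finite set $Y$ disconnects $D$ exactly when there is a nonconstant coloring with poles $q^{-1}(Y)$.

Sums and products of colorings are colorings, with the union of the two sets of poles. A pole that is not an end of a line can be dropped if the coloring is constant near it. The two ends of a line can be dropped if the coloring has one constant value near both. By Lemma~\ref{lem:connected}, a coloring is constant on every set $H(e)$ that contains no pole. Therefore \emph{a coloring with at most one pole is constant}.

It follows that $D$ is connected and that every cut point is the image of a line. A \emph{cut pair} is a disconnecting pair of points, neither of which is a cut point. It is \emph{crossed} if the two points of some cut pair lie in different components of its complement. The multiword is \emph{rigid} if $D$ has no cut point and no cut pair. In that case $F$ has no free or cyclic relative splitting~\cite{Cas16}. The space $D$ is a circle if and only if $\Wh$ is a cycle, and then the multiword is the boundary of a compact surface with fundamental group $F$~\cite{Ota92,CMac11,Cas16}.

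\begin{theorem}[{\cite[Section 4]{Cas16}}]\label{thm:cashen}
Every cut point and every uncrossed cut pair of $D$ is the image of the two ends of an axis. These axes are one vertex class of a bipartite tree $J$ on which $F$ acts cocompactly, with the words elliptic. The tree has the following properties.
\begin{enumerate}
\item The edges at an axis $A$ correspond to the components of $D\setminus q(\partial A)$. The path from $A$ to another such axis $B$ begins with the edge for the component that contains $q(\partial B)$.
\item The stabilizer of a vertex of the other class is a nonabelian free group of finite rank. The incident edge groups and the conjugates of the words that it contains define an \emph{induced multiword}, with a different line for each incident edge. This multiword is rigid or is the boundary of a surface.
\end{enumerate}
The quotient graph of groups is the JSJ decomposition of $F$ relative to the multiword.
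\end{theorem}

We call the vertices of the second class \emph{regions}. If there are no cut points or uncrossed cut pairs, $J$ is a single region.

It is convenient to make every line a vertex of $J$. Let $L$ be a line that does not give a cut point, and let $h$ generate its stabilizer. No nontrivial power of $h$ fixes an edge of $J$, so $h$ fixes a unique region $\rho$. We attach $L$ to $\rho$ as a leaf. Property 1 still holds, because the axes $h^jA$ lie in the direction of $\rho$ from $A$ and tend to an end of $L$. The lines of the multiword induced in a region now correspond exactly to the edges at that region. From here on, $J$ includes these leaves.

\section{A bipartitive family for each edge}\label{sect:families}

In this section, we determine the sets of lines through an edge that can be kept apart from the others along an infinite ray. The way in which sets are moved along a path is that of~\cite{CMac11}.

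Let $e$ enter a vertex $v$, and let $e'\neq\bar e$ leave it. Color the lines through $v$ with 0 and 1 so that, for each branch $b\notin\{\bar e,e'\}$ of $v$, all lines of $\Lambda(b)$ get the same color. Call this the color of $b$. If $P\subseteq\Lambda(e)$ and $P'\subseteq\Lambda(e')$ are the sets of color 1, we say that $P$ is \emph{carried} to $P'$.

Every component of $\Wh(v)-\{\bar e,e'\}$ is adjacent to both $\bar e$ and $e'$. Hence each of $P$ and $P'$ determines all the colors, and $P$ is nontrivial exactly when $P'$ is. Carrying commutes with unions and complements. The sets that can be carried along a given reduced path are therefore the unions of classes of a partition of $\Lambda(e)$, the \emph{partition of the path}.

Let $\cF_d(e)$ consist of the nontrivial subsets of $\Lambda(e)$ that can be carried along some reduced path $e\,e_1\cdots e_d$. Let $\Pi_d(e)$ be the set of partitions of these paths that have at least two classes. There are $(2r-1)^d$ paths, but they have few partitions.

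For $d\geq1$, let $S_d(e)$ be the subtree formed by the interior vertices of all these paths. Its branches are $\bar e$ and the last edges of the paths. Let $W_d(e)$ be obtained from $\Wh(S_d(e))$ by splitting the vertex $\bar e$ into leaves, one for each line of $\Lambda(e)$. By Lemma~\ref{lem:connected}, $W_d(e)$ is connected.

\begin{lemma}\label{lem:bipartitive}
Let $d\ge1$ and $m=|\Lambda(e)|$.
\begin{enumerate}
\item The partition of the path with last edge $f$ is the partition of the leaves by the components of $W_d(e)-f$.
\item Sets that are carried along two different paths $e\,e_1\cdots e_d$ do not strongly overlap.
\item The family $\cF_d(e)$ is bipartitive, and $|\Pi_d(e)|\le3m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the subtree on the interior vertices of the path. Carrying a set along the path means coloring the edges of $\Wh(S)$ so that they agree at every vertex other than $\bar e$ and $f$. The graph $\Wh(S)$ arises from $\Wh(S_d(e))$ by contracting connected subgraphs that avoid these two vertices. This gives statement 1.

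Let $P$ and $Q$ be carried to $f$ and to $f'\neq f$. After complementing $P$ if necessary, it misses the component of $W_d(e)-f$ that contains $f'$. Every leaf of $P$ is then joined to $f$ by a path that avoids $f'$. So $P$ lies in one component of $W_d(e)-f'$, and it is contained in $Q$ or disjoint from $Q$. This gives statement 2.

Members that strongly overlap are thus unions of classes of one partition, and so are their union, intersection and symmetric difference. A single leaf is cut off by its neighbor. Hence $\cF_d(e)$ is bipartitive.

For the count, take a minimal subtree of $W_d(e)$ that contains the $m$ leaves. Every vertex that separates two leaves lies on it. At most $m-2$ of its vertices have degree three or more in it. A separating vertex of degree two induces one of the at most $2m-3$ bipartitions given by its edges.
\end{proof}

\subsection{Computing the families in polynomial time}

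Let $\cF(e)$ be the family of nontrivial sets that can be carried along an infinite ray beginning with $e$.

\begin{lemma}\label{lem:compute}
For $d\ge2n^3$ we have $\cF(e)=\cF_d(e)$. The sets $\Pi_{2n^3}(e)$, which represent these families, can be computed in polynomial time.
\end{lemma}
\begin{proof}
The family $\cF_0(e)$ contains all nontrivial sets, and $\cF_{d+1}(e)\subseteq\cF_d(e)$. A set belongs to $\cF_{d+1}(e)$ exactly when it is carried to a member of some $\cF_d(e')$. Hence, once no family changes in a round, none changes again, and every member can be carried forever. By Lemma~\ref{lem:quartet}, the number of rounds with a change is at most $\sum_e|\Lambda(e)|^3\le2n^3$.

The set $\Pi_0(e)$ contains only the partition into singletons. Given the partition $\pi$ of a path that begins with $e'$, we obtain that of the path extended backward by $e$ as follows. Join two lines through $v$ if they share a class of $\pi$ or a branch other than $\bar e,e'$. Then restrict the connected components to $\Lambda(e)$. We call the result the \emph{pullback} of $\pi$.

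A partition with one class pulls back to a partition with one class. So we find $\Pi_{d+1}(e)$ by pulling back all members of all sets $\Pi_d(e')$, and discarding repetitions and partitions with one class. By Lemma~\ref{lem:bipartitive}, a round takes $O(rn)$ pullbacks.
\end{proof}

\section{Finding the uncrossed cut pairs}\label{sect:pairs}

There may be infinitely many orbits of cut pairs, since any two points cut a circle. In this section, we give a local rule that follows the uncrossed ones.

\subsection{The sides of an axis}

Let $A$ be a bi-infinite geodesic through $e$. A coloring with poles $\partial A$ is constant on $H(b)$ for each branch $b$ of $A$. Every line that meets $A$, other than $A$ itself, uses a branch and takes its color. In this way \emph{the colorings with poles $\partial A$ correspond bijectively to the subsets of $\Lambda(e)\setminus\{A\}$ that can be carried along $A$ in both directions}.

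When $A$ is an axis, the minimal nonempty supports of these colorings are its \emph{sides}. They are the preimages of the components of $D\setminus q(\partial A)$. Each side contains the ends of a line through any given edge of $A$. We call $A$ \emph{separating} if it has at least two sides.

\begin{lemma}\label{lem:sides}
The sides of an axis with period $u$, as a partition of $\Lambda(e)\setminus\{A\}$, and the permutation of them induced by $u$, can be found in time polynomial in $n$ and $|u|$.
\end{lemma}
\begin{proof}
Start with the partition into singletons and pull it back through one period at a time. It can only become coarser, so it is stable after at most $n$ periods. The unions of its classes are then the sets that can be carried forward forever. Carrying through one period and translating back is an injective map from this finite family to itself. It is therefore a bijection, and these sets can also be carried backward forever.
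\end{proof}

For example, let the multiword be $a^2b^3$. Its Whitehead graph is a 4-cycle with one doubled edge. Three lines pass through a $b$-edge, one for each occurrence of $b$. Carrying to the next $b$-edge permutes them cyclically, so the axis of $b$ has three sides. Similarly, the axis of $a$ has two sides, each with one line through a given edge.

\subsection{A criterion for crossing}

Let $A$ be a separating axis that is not a line, directed from $\eta$ to $\xi$. Neither end is an end of a line, so $q(\partial A)$ is a cut pair. Every side accumulates at both ends, since its indicator function would otherwise be a nonconstant coloring with one pole.

Let $W$ be a union of some but not all sides. We say that $A$ \emph{leaks into $W$} if, for some $\zeta\in W$, there is a coloring with poles $\{\eta,\zeta\}$ that agrees with the indicator $1_W$ near $\eta$.

\begin{lemma}\label{lem:move}
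Let a coloring $\chi$ agree with $1_W$ near $\eta$. Suppose its poles are among $\eta$ and the ends of a line $L$, and that these ends lie in $W$. Then $A$ leaks into $W$ with a pole $\zeta$ that is not an end of a line.
\end{lemma}
\begin{proof}
Let $h$ generate the stabilizer of $L$. Far out along $L$ in either direction, $\chi$ gives a sequence of sets of lines, each carried to the next. Up to translation by $h$ there are finitely many such sets, and each determines the next. The sequence is therefore eventually periodic. So there are arbitrarily large $j$ such that $\chi\circ h^{-j}=\chi$ near both ends of $L$.

For such $j$, the sum $\chi+\chi\circ h^{-j}$ needs only the poles $\eta$ and $\zeta=h^j\eta$. Near $\eta$ it differs from $1_W$ by a constant, which we subtract. For large $j$, the point $\zeta$ is close to an end of $L$, and so lies in $W$. Like $\eta$, it is not an end of a line.
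\end{proof}

\begin{lemma}\label{lem:leak}
If $W$ contains at least two sides, then $A$ does not leak into $W$. The cut pair $q(\partial A)$ is crossed if and only if $A$ has exactly two sides and leaks into both.
\end{lemma}
\begin{proof}
Suppose that a coloring $\chi$ has no pole at $\xi$ and none in a side $U$. Then $\chi1_U$ is a coloring with poles $\partial A$. So $\chi$ is constant on $U$, with value $\chi(\xi)$.

For the first statement, let $\chi$ be a leak into $W$. Apply the observation to a side outside $W$ and to a side inside $W$ that misses $\zeta$. The values near $\eta$ give both $\chi(\xi)=0$ and $\chi(\xi)=1$, a contradiction.

Now let $\{x,y\}$ be a cut pair whose preimages lie in different sides $U$ and $U'$. Take a nonconstant coloring $\chi$ with poles $q^{-1}\{x,y\}$ and $\chi(\xi)=0$. It vanishes on all other sides. If $\chi(\eta)=0$, then $\chi1_U$ needs only the poles $q^{-1}(x)$, and it vanishes because $x$ is not a cut point. The same holds for $U'$, so $\chi=0$, a contradiction. Thus $\chi(\eta)=1$, and there are no other sides. The coloring $\chi1_U$ has poles $\eta$ and $q^{-1}(x)$, and it agrees with $1_U$ near $\eta$. Using Lemma~\ref{lem:move} if $x$ comes from a line, we see that $A$ leaks into $U$. By symmetry it leaks into $U'$.

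Conversely, let $\chi$ and $\chi'$ be leaks into the only two sides, with second poles $\zeta$ and $\zeta'$. By Lemma~\ref{lem:move}, we may assume that neither is an end of a line. The sum $\chi+\chi'$ is constant near $\eta$, so it needs only the poles $\zeta,\zeta'$. Near $\zeta$, the coloring $\chi'$ is constant. The coloring $\chi$ is not, since it would otherwise be nonconstant with one pole. Hence the sum is nonconstant, and $q\{\zeta,\zeta'\}$ is a cut pair that crosses $q(\partial A)$.
\end{proof}

\subsection{The graph of states}

Let $e$ enter $v$, and let $P\in\cF(e)$. An \emph{exit} for $(e,P)$ is a branch $e'\ne\bar e$ of $v$ such that $P$ is carried to a member of $\cF(e')$. Each exit assigns a color to every other exit, as in Section~\ref{sect:families}. An exit is \emph{innermost} if it assigns 0 to all the others.

There is at most one innermost exit. Indeed, a path in $W_1(e)$ from a leaf in $P$ to a leaf outside $P$ passes through every exit, and every later exit assigns the color 1 to the first one.

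The family $\cF(e)\cap\cF(\bar e)$ is bipartitive, being an intersection of bipartitive families. A \emph{state} is a pair $(e,P)$, up to translation, where $P$ is a strong member of this family. We draw an arc from a state $(e,P)$ to a state $(e',P')$ if $e'$ is the innermost exit and $P$ is carried to $P'$. This directed graph has fewer than $8n$ vertices and out-degree at most one. A directed cycle spells a cyclically reduced word, and so determines an orbit of directed axes.

\begin{theorem}\label{thm:cycles}
An axis that is not a line gives an uncrossed cut pair if and only if it comes from a cycle of the graph of states. The periods of these axes, one for each orbit, have total length at most $4n$ and can be listed in polynomial time.
\end{theorem}
\begin{proof}
Let $A$ and $W$ be as in the preceding subsection. For an edge $e$ of $A$ directed toward $\xi$, let $P_e$ be the set of lines of $\Lambda(e)$ with ends in $W$. The next edge of $A$ is an exit for $(e,P_e)$. We claim that $A$ leaks into $W$ exactly when this exit is not innermost for some $e$.

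If it is not, some other exit $e''$ has $H(e'')\subseteq W$. Carrying $P_e$ backward along $A$ and forward along a ray through $e''$ gives a leak. Conversely, a leak gives sets that are carried along the geodesic from $\eta$ to $\zeta$. They equal the sets $P_e$ near $\eta$, and hence until this geodesic leaves $A$. The branch by which it leaves is an exit of color 1. This proves the claim.

Along an axis that comes from a cycle, nontrivial sets are carried in both directions. If the axis is not a line, it is therefore separating, and these sets define a union $W$ of sides. By the claim it does not leak into $W$. By Lemma~\ref{lem:leak}, its cut pair is uncrossed.

Suppose next that $q(\partial A)$ is uncrossed. By Lemma~\ref{lem:leak}, there is a side $U$ such that $A$ does not leak into the union $W$ of the other sides. We show that every $P_e$ is strong. Suppose that $Q\in\cF(e)\cap\cF(\bar e)$ strongly overlaps it. By statement 2 of Lemma~\ref{lem:bipartitive}, the rays along which $Q$ is carried are the two rays of $A$. Then $Q$ corresponds to a union of sides, and it cannot divide the lines of $U$. This is a contradiction. The pairs $(e,P_e)$ are thus states, and by the claim they follow arcs. They repeat periodically, because a nontrivial element of the stabilizer of $A$ preserves $W$. So $A$ comes from a cycle.

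The cycles are disjoint, and the length of each is a multiple of the length of the corresponding period. An orbit of axes gives at least two cycles, one for each direction, since no nontrivial element of $F$ is conjugate to its inverse. This gives the bound $4n$.

It remains to list the states. The members of $\cF(e)\cap\cF(\bar e)$ are the nontrivial unions of classes of the finest common coarsenings $\pi\vee\pi'$, where $\pi$ and $\pi'$ range over the partitions found for $e$ and $\bar e$ in Lemma~\ref{lem:compute}. A strong member is a single class or the complement of one. Such a candidate $P$ fails to be strong exactly when there are $a,b\in P$ and $c,c'\notin P$ such that, in one of the coarsenings, no class meets both $\{a,c\}$ and $\{b,c'\}$. This test, the exits and the cycles all take polynomial time. Finally, we take roots of the words spelled by the cycles, and discard repetitions and the words of the multiword, up to conjugacy and inversion.
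\end{proof}

In the example $a^2b^3$, the innermost exit for a single line is the edge along which that line continues. The remaining states consist of two of the three lines through a $b$-edge. They form two cycles, which spell $b^3$ and $b^{-3}$. So the translates of the axis of $b$ give the only uncrossed cut pairs.

\section{Computing the relative JSJ decomposition}\label{sect:jsj}

We now know the axes that are vertices of $J$. In this section, ``axis'' refers only to these. We recover the regions and their stabilizers from finite subtrees of $J$. The construction is a form of Guirardel's core of two trees~\cite{Gui05}.

\subsection{The vertex and edge groups}

For a vertex or edge $c$ of $T$, let $J_c$ be the subtree of $J$ spanned by the axes through $c$. There are at least two such axes. For a region $\rho$, let $T_\rho\subseteq T$ be the union of the axes adjacent to $\rho$.

\begin{lemma}\label{lem:core}
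Every axis in $J_c$ passes through $c$. A region $\rho$ lies in $J_c$ if and only if $c$ lies in $T_\rho$. Each $T_\rho$ is connected.
\end{lemma}
\begin{proof}
Let $B$ be an axis that does not contain $c$. If $c$ is an edge, let $e$ be $c$ directed away from $B$. If $c$ is a vertex, let $e$ be the last edge of the path from $B$ to $c$. Every axis through $c$ has an end in $H(e)$, and $H(e)$ lies in one side of $B$. Hence $B\notin J_c$.

If $\rho\in J_c$, then a neighbor of $\rho$ is in $J_c$, so $c\in T_\rho$. Conversely, let $c$ lie on a neighbor $A$ of $\rho$. The side of $A$ toward $\rho$ contains the ends of a line through $c$. The path in $J$ from $A$ to that line passes through $\rho$.

Suppose that an edge $e$ outside $T_\rho$ separates two parts of $T_\rho$. Then $\rho\notin J_e$. Let $B$ be the neighbor of $\rho$ in the direction of $J_e$. It does not contain $e$, so $B\notin J_e$. Direct $e$ away from $B$. Some neighbor $A$ of $\rho$ has its ends in $H(e)$, and any line $L$ through $e$ has an end there. So $A$ and $L$ lie in one side of $B$. But $B$ lies between them in $J$, a contradiction.
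\end{proof}

Let $\Gamma$ be the quotient by $F$ of the disjoint union of the trees $T_\rho$. Its components are the graphs $T_\rho/\mathrm{Stab}(\rho)$, one for each orbit of regions. Their edges are labeled by letters, and their closed paths spell the vertex groups. By Lemma~\ref{lem:core}, the vertices of $\Gamma$ are the regions of $J_1$, where $1$ is the identity vertex of $T$. The edges labeled $x$ are the regions of $J_e$, where $e$ goes from $1$ to $x$. Their endpoints are given by the inclusions $J_e\subseteq J_1$ and $x^{-1}J_e\subseteq J_1$.

By Theorem~\ref{thm:cycles}, at most $5n$ axes pass through $1$, one for each rotation of a period. Distinct axes $A$ and $B$ with periods $u$ and $u'$ share fewer than $|u|+|u'|$ edges. To find the side of $A$ that contains $B$, we carry the classes of Lemma~\ref{lem:sides} to a branch by which $B$ leaves $A$.

We then know, for any three axes through $c$, whether one lies between the other two in $J$. The regions of $J_c$ correspond to the maximal sets of at least two axes through $c$ with no axis between any two of them. This gives $J_1$, the trees $J_e$ and their inclusions, and hence $\Gamma$.

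Finally, let $A$ be an axis through $1$ with stabilizer $\langle u\rangle$. The edges at its image in $J/F$ correspond to the orbits of $\langle u\rangle$ on its sides. An orbit of size $j$ has edge group $\langle u^j\rangle$. Its inclusion in the other vertex group is the closed path that spells $u^j$ in $\Gamma$, starting at the region next to $A$ in one of these sides.

For $a^2b^3$, the cyclic vertex group $\langle b\rangle$ is joined along $\langle b^3\rangle$ to $\langle a,b^3\rangle$. The latter is the group of a projective plane with two holes, whose boundary words are $a^2b^3$ and $b^3$.

\subsection{Time bound}\label{sect:time}

\begin{theorem}\label{thm:main}
Let finitely many words or finitely generated subgroups of a free group of rank $r$ be given. In time polynomial in $r$ and the input length, one can decompose the group into free factors that are cyclic or have no relative free splitting, compute the relative JSJ decomposition of each noncyclic factor, and decide which regions are rigid and which are surfaces.
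\end{theorem}

The output uses the basis found by Whitehead's reduction. The change of basis is given as a list of Whitehead automorphisms.

\begin{proof}
By Serre's lemma~\cite{Ser80}, a subgroup generated by $h_1,\dots,h_k$ is elliptic if and only if all $h_i$ and all $h_ih_j$ are elliptic. So we may replace the input by a multiword of polynomial length. Whitehead's reduction gives the free factors. For each noncyclic one, Theorem~\ref{thm:cycles} gives the axes, and the preceding subsection gives the graph of groups in polynomial time. Deleting the leaves added in Section~\ref{sect:space} leaves the decomposition of Theorem~\ref{thm:cashen}.

To classify a region, write its induced multiword in a basis given by a spanning tree of its component of $\Gamma$, and apply Whitehead's reduction. The region is a surface if the resulting Whitehead graph is a cycle, and it is rigid otherwise.
\end{proof}

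In particular, rigidity of a multiword can be tested in polynomial time. By the main theorem of~\cite{CMac11}, this decides quasi-isometric rigidity of its line pattern.

\section{Graphs of free groups with cyclic edge groups}\label{sect:graphs}

The input in this section is a finite graph of groups. The vertex groups are free groups with given finite bases, the edge groups are trivial or infinite cyclic, and the inclusions are given by words. The \emph{Grushko decomposition} writes its fundamental group as a free product of a free group and one-ended groups. It was shown to be computable in~\cite{DF05}; see also~\cite{Wil12}.

A subgroup is \emph{universally elliptic} if it is elliptic in every cyclic splitting. By a JSJ decomposition of a one-ended torsion-free group, we mean a graph of groups with two properties. The edge groups are infinite cyclic and universally elliptic. Each vertex group is either universally elliptic, or is the group of a compact surface whose boundary components give the incident edge groups.

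\begin{theorem}\label{thm:graphs}
Given a graph of free groups with cyclic edge groups, one can compute in polynomial time the Grushko decomposition of its fundamental group and a JSJ decomposition of each one-ended factor.
\end{theorem}

The algorithm has three steps. The \emph{degree} of a vertex means its degree in the Bass--Serre tree. For a cyclic vertex group, this is the sum of the indices of the incident edge groups.

First, split every vertex group freely relative to its incident edge groups, by Whitehead's reduction, and remove the edges with trivial group. Delete every cyclic vertex of degree one, one at a time, together with its edge. Repeat until nothing changes. We store each edge word as a power of a word of the multiword at its vertex, and the multiwords never become longer. A further pass is needed only after an edge is deleted, so the step takes polynomial time. The original group is the free product of the groups of the remaining components and a free group, whose rank is found by counting the removed trivial edges. A component without edges has a cyclic or trivial group.

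Second, in each other component, replace every nonabelian vertex by the quotient $J/F$ for its multiword, including the added leaves. Attach each old edge to the cyclic vertex of its line. Let $G$ be the group of the component and $S$ the new Bass--Serre tree. Each vertex of $S$ is now a rigid region, a surface region, or a cyclic vertex of degree at least two. A cyclic vertex of degree two is an annulus or a M\"obius band, with the incident edges as its boundary. We call these and the surface regions \emph{surface vertices}.

Third, collapse every edge that joins two surface vertices, gluing the surfaces along the corresponding boundary curves.

Correctness rests on the following lemma. Its proof compares two trees in the manner of Fujiwara and Papasoglu~\cite{FP06}.

\begin{lemma}\label{lem:forest}
Let $S'$ be a splitting of $G$ with one orbit of edges. Suppose that its edge stabilizers are trivial, or are generated by elements that are hyperbolic in $S$. If the stabilizer of an edge of $S$ is not elliptic in $S'$, then $S'$ is not a free splitting, and both ends of that edge are surface vertices.
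\end{lemma}
\begin{proof}
Choose an edge $\varepsilon$ of $S'$ on the axis of that stabilizer, and let $C$ be the stabilizer of $\varepsilon$. Let $Y$ be the forest formed by the edges of $S$ whose stabilizers translate along an axis through $\varepsilon$. The pairs consisting of an edge of $S$ and an edge on the axis of its stabilizer fall into finitely many $G$-orbits. So $C$, which acts freely on $S$, acts on $Y$ with finite quotient.

At a cyclic vertex of $Y$, all incident edge groups have the same axis in $S'$. Its degree in $Y$ is therefore its degree in $S$.

Consider a region of $Y$ with group $V$. This group acts on $S'$ with trivial edge stabilizers. Fix a vertex $s$ of $S'$, and color $g\in V$ by the side of $\varepsilon$ that contains $gs$. Only finitely many edges of a Cayley tree of $V$ join different colors, so the colors extend to a locally constant function on its ends. If a nontrivial $h\in V$ is elliptic, then all but finitely many $h^js$ lie on the same side of $\varepsilon$ as its fixed vertex. If $h$ is hyperbolic, then its two ends get different colors exactly when its axis contains $\varepsilon$.

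The edges of $Y$ at the region thus correspond to the lines of the induced multiword whose ends have different colors. The images of these lines disconnect the decomposition space. There are consequently at least two of them, and at least three if the region is rigid.

So $Y$ has no leaves, and its components are infinite. Hence $C$ is infinite cyclic. Each component of $Y/C$ is a finite graph with cyclic fundamental group and no leaves, which is a cycle. All degrees in $Y$ equal two, so all its vertices are surface vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The time bound follows from Theorem~\ref{thm:main}. Suppose that $G$ has a free splitting, which we may take to have one orbit of edges. By Lemma~\ref{lem:forest}, the edge groups of $S$ are elliptic in it. So are the vertex groups, since none splits freely relative to its edge groups. Adjacent vertex groups share a nontrivial element, so they fix the same vertex. Then $G$ fixes this vertex, a contradiction. Since $G$ is nontrivial and torsion-free, it is one-ended by Stallings' theorem. The first step therefore gives the Grushko decomposition.

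Suppose that an edge group of $S$ is not elliptic in a cyclic splitting $S'$. After collapsing edges, we may assume that $S'$ has one orbit of edges. Rips and Sela~\cite[Theorem 2.1]{RS97} proved that, for two one-edge cyclic splittings of a freely indecomposable group, each edge group is elliptic in the other splitting or neither is. We apply this to $S'$ and to the splitting obtained from $S$ by keeping only the orbit of the given edge. It shows that the edge groups of $S'$ are not elliptic in $S$. By Lemma~\ref{lem:forest}, the given edge is collapsed in the third step.

All remaining edge groups are thus universally elliptic. A vertex that is not a surface vertex keeps all its edges. Its group is cyclic or rigid, so it too is universally elliptic. The other vertices are compact surfaces bounded by their remaining edges.
\end{proof}

\section{Virtually geometric multiwords}\label{sect:geometric}

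A multiword is \emph{geometric} if it is represented by disjoint simple closed curves on the boundary of a handlebody with fundamental group $F$. The handlebody need not be orientable. It is \emph{virtually geometric} if the multiword that its lines define in some subgroup of finite index is geometric~\cite{GW10}. When there is no relative free splitting, Cashen~\cite{Cas16} proved that this holds if and only if the multiword induced in every region is geometric.

\begin{theorem}\label{thm:geometric}
Virtual geometricity can be decided in time polynomial in the rank and the length of the multiword.
\end{theorem}

We may treat the relative free factors separately. Indeed, geometricity passes to finitely generated subgroups, by taking a compact core of a cover. In the other direction, suppose that each factor has a geometric subgroup of finite index, which we may take to be normal. The kernel of the map from $F$ onto the product of the finite quotients is a free product of conjugates of these subgroups and a free group. It is geometric, by a boundary connected sum.

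Cyclic factors and surface boundaries are geometric. By Theorem~\ref{thm:main}, it remains to decide whether a rigid multiword is geometric. We again assume that $\Wh$ is 2-connected.

The \emph{rotation} at a vertex of a plane graph is the cyclic order of its edges. Let $\cO_0(e)$ be the set of all cyclic orders of $\Lambda(e)$. For $d\geq1$, let $\cO_d(e)$ be the set of rotations at $\bar e$ in the planar embeddings of $\Wh(S_d(e))$. These sets are closed under reversal.

Contracting either half of an embedded splice gives embeddings of the two spliced graphs, with opposite rotations at the spliced vertices. Conversely, two such embeddings can be joined. So, if $e$ enters $v$, then $\cO_{d+1}(e)$ consists of the rotations at $\bar e$ in those embeddings of $\Wh(v)$ whose rotation at each other branch $e'$ lies in $\cO_d(e')$. By induction the sets decrease with $d$. Let $\cO(e)$ be their limit.

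\begin{lemma}\label{lem:orders}
Each set $\cO(e)$ is empty or is represented by a PC tree. In polynomial time, one can find these trees or find that some set is empty. If two orders in $\cO(e)$ differ by reversing a nontrivial interval $P$, then $P\in\cF(e)$.
\end{lemma}
\begin{proof}
We use two standard facts~\cite{BL76,BR16}. The rotations at one vertex of a 2-connected planar graph are the orders of a PC tree, which can be computed in polynomial time. The rotation at a vertex can be restricted to the orders of a given PC tree by substituting the tree for the vertex, with a wheel in place of each C node. The substitution preserves 2-connectivity.

Each round of the recursion is thus a computation on graphs of size $O(n)$, as in hierarchical planarity testing~\cite{Len89}. A nonempty $\cO_d(e)$ is determined by the sets that are consecutive in all its orders. There are at most $|\Lambda(e)|^2$ of these, and each change adds one. So the recursion is stable after $O(n^2)$ rounds.

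Suppose that $P\notin\cF_d(e)$ for some $d\ge1$. By Lemma~\ref{lem:quartet}, there are $a,b\in P$ and $c,c'\notin P$ such that no member contains $a,b$ and avoids $c,c'$. The four lines are distinct, since singletons and their complements are members. No vertex of $W_d(e)$ separates $\{a,b\}$ from $\{c,c'\}$, so Menger's theorem gives two disjoint paths between these pairs. In $\Wh(S_d(e))$, they form two cycles that meet only at $\bar e$. In one of the two orders the cycles cross there, which is impossible in the plane.
\end{proof}

The next lemma is a form of Otal's planarity criterion~\cite{Ota92,Cas16}.

\begin{lemma}\label{lem:planar}
A rigid multiword is geometric if and only if $\Wh(1)$ has a planar embedding in which the rotation at each branch $e$ lies in $\cO(e)$.
\end{lemma}
\begin{proof}
Suppose that the multiword is geometric. The universal cover of the handlebody, together with $\partial T$, is a closed ball. The lifted curves are disjoint arcs on its boundary sphere, one joining the ends of each line. Only finitely many exceed any given positive diameter.

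Let $S$ be a finite subtree. For each branch $f$, take $H(f)$ together with the arcs that have both ends in it. These sets are disjoint and compact, and they are connected by Lemma~\ref{lem:connected}. The remaining arcs are the edges of $\Wh(S)$. Joining up these arcs inside small disjoint connected neighborhoods of the sets shows that $\Wh(S)$ is planar. Take $S$ to be a large ball about $1$, and contract the part beyond each branch of $1$. This gives the required embedding.

Conversely, take such an embedding. By the recursion, the rotation at a branch $e$ lies in $\cO(e)\cap\cO(\bar e)$. This set is again represented by a PC tree. We claim that it has only one order up to reversal.

Otherwise, two of its orders differ by reversing an interval $P$ such that $P$ and its complement each have at least two lines. By Lemma~\ref{lem:orders}, $P$ is carried in both directions along some geodesic $A$ through $e$. Both $P$ and its complement contain a line other than $A$, so the corresponding coloring is nonconstant. Then $q(\partial A)$ disconnects $D$, contrary to rigidity.

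For each letter $x$, the branch $x^{-1}$ is a translate of the reverse of the branch $x$. By the claim, their rotations agree up to reversal. Draw the graph on the boundary of a ball and enlarge its vertices to discs. Identify the discs $x$ and $x^{-1}$ by a homeomorphism that matches the ends of corresponding edges. The result is a handlebody with the multiword embedded in its boundary.
\end{proof}

If some $\cO(e)$ is empty, the condition of Lemma~\ref{lem:planar} fails. Otherwise, we substitute the PC trees of Lemma~\ref{lem:orders} for all vertices of $\Wh(1)$ and run one planarity test. This proves Theorem~\ref{thm:geometric}.

\end{document}
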